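\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\PBr}{PBr}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ }
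\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1: #2.}\ }

\title[Finiteness properties of liftable braid groups]{Finiteness properties of liftable braid groups:\\ from elliptic fibrations to the Stallings--Bieri phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The liftable braid group $\Br(\pi)$ of a nodal elliptic fibration $\pi:M\to B$ consists of the braids induced by fiber-preserving diffeomorphisms of $M$. For $B=S^2$ and $12d$ singular fibers, we prove that $\Br(\pi)$ is of type $F_{3d}$ but not of type $FP_{12d-3}$. In particular, no algebraic moduli space is a classifying space for it. For the rational elliptic surface we find the exact threshold: $\Br(\pi)$ is of type $F_5$ and its sixth homology is not finitely generated. For $B=D^2$ we prove that $\Br(\pi)$ is always finitely presented, and that it need not be of type $FP_3$. Finally, we show that finite type fails for fibrations of every genus.
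\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a relatively minimal genus one Lefschetz fibration $\pi:M\to B$, where $B$ is $S^2$ or $D^2$, and let $\Delta\subseteq B$ be its set of $n$ critical values. All singular fibers are nodal. A fiber-preserving diffeomorphism of $M$ which is the identity on $\partial M$ induces a braid, and these braids form the \emph{liftable braid group} $\Br(\pi)<\Mod(B,\Delta)$. This group receives the braid monodromy of every smooth family of fibrations isomorphic to $\pi$. We write $\PBr(\pi)$ for its finite-index subgroup of pure braids.

Jackson showed that over the sphere $\Br(\pi)$ has infinite index \cite{Jac25} and trivial normal core, and that over the disk it has finite index only in a short list of cases \cite{Jac26}. So $\Br(\pi)$ has no reason to inherit the finiteness properties of the braid group. In this paper we ask which of them it has. Recall that a group is \emph{of type $F_m$} if it has a classifying space with finite $m$-skeleton. Type $F_2$ means finitely presented. Type $F_m$ implies its homological analogue $FP_m$, which forces every finite-index subgroup to have finitely generated homology in degrees at most $m$. The answer has two sides:
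\begin{enumerate}
\item[1.] $\Br(\pi)$ is always finitely presented, and over $S^2$ it has finite skeleta in a range that grows linearly with $n$.
\item[2.] Over $S^2$ the finiteness always breaks down in some higher degree.
\end{enumerate}
Finitely presented groups that are not of finite type were first constructed by Stallings and Bieri \cite{Sta,Bie}. Here they appear as the symmetry groups of the most classical elliptic surfaces.

\para{Liftable braids over the sphere}
By Moishezon's classification, a nontrivial fibration over $S^2$ is determined by its number $n=12d$ of singular fibers.

\begin{theorem}[Finiteness in a linear range only]\label{thm:sphere}
Let $\pi:M\to S^2$ be a genus one Lefschetz fibration with $12d$ singular fibers, $d\ge1$. Then $\Br(\pi)$ is of type $F_{3d}$, and $H_{12d-3}(\PBr(\pi);\Q)$ is infinite-dimensional. In particular $\Br(\pi)$ is not of type $FP_{12d-3}$.
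\end{theorem}

The moduli stack of curves is a classifying space for the mapping class group, and one might hope that the moduli stack of nodal Weierstrass fibrations plays the same role for $\Br(\pi)$. Theorem~\ref{thm:sphere} rules this out, even up to finite groups. It also rules out every other quotient stack of a complex variety by an algebraic group, since such a stack has the homotopy type of a complex with finite skeleta.

For $d\ge2$ we do not determine the exact degree in which finiteness fails. For $d=1$ we do.

\begin{theorem}[The rational elliptic surface]\label{thm:rational}
Let $\pi:M\to S^2$ be a genus one Lefschetz fibration with $12$ singular fibers. Then $\Br(\pi)$ is of type $F_5$, and $H_6(\Br(\pi);\FF_2)$ is infinite-dimensional. In particular $\Br(\pi)$ is not of type $FP_6$.
\end{theorem}

\para{Liftable braids over the disk}
Over $D^2$ any tuple of Dehn twists occurs as a monodromy factorization. Put
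\[
a=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad b=\begin{pmatrix}1&0\\-1&1\end{pmatrix}.
\]
The signs differ from those of \cite{Jac26} by an automorphism of $\SL_2\ZZ$, which does not affect $\Br(\pi)$.

\begin{theorem}[Finite presentation over $D^2$]\label{thm:disk}
Let $\pi:M\to D^2$ be any genus one Lefschetz fibration.
\begin{enumerate}
\item $\Br(\pi)$ is finitely presented.
\item If no embedded disk containing a critical value has boundary monodromy $\pm\mathrm{Id}$, then $\Br(\pi)$ is of type $F_\infty$.
\item If the monodromy factorization is $(a,b,a,b,a,b)$, then $H_3(\Br(\pi);\FF_2)$ is infinite-dimensional. Thus $\Br(\pi)$ is not of type $FP_3$, and \textup{(1)} is best possible.
\end{enumerate}
\end{theorem}

\para{Higher genus}
The second half of Theorem~\ref{thm:sphere} is the case $g=1$ of the following.

\begin{theorem}[Infinite type in every genus]\label{thm:genus}
Let $g,d\ge1$, and let $\tau_1,\dots,\tau_{2g}$ be the Dehn twists about a chain of $2g$ curves on a closed surface of genus $g$. Let $\pi:M\to S^2$ have monodromy factorization $(\tau_1\cdots\tau_{2g})^{(4g+2)d}$, and let $n$ be its number of singular fibers. Then $H_{n-3}(\PBr(\pi);\Q)$ is infinite-dimensional.
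\end{theorem}

We outline the proofs in genus one. Everything turns on the simple closed curves in $B\setminus\Delta$ with monodromy $\pm\mathrm{Id}$, which we call \emph{neutral}.
\begin{enumerate}
\item $\Br(\pi)$ acts on a contractible poset $\cP$ of equivariant maps to the Bass--Serre tree of $\PSL_2\ZZ$. These maps can jump arbitrarily far across a neutral curve. The action is cocompact on the subposet $\cP_0$ of maps with no such jump.
\item A Morse function built from the distance to a neutral curve has descending links to which all the singular fibers contribute. Hence $\cP_0$ is highly connected.
\item The monodromy on one side of a neutral curve can be conjugated freely, which produces infinitely many abelian cycles. We separate them by explicit real semialgebraic cocycles. For Theorems~\ref{thm:rational} and~\ref{thm:disk}, the cocycle is the locus of Weierstrass data $(p,q)$ for which $p/q$ has positive residues.
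\end{enumerate}

\para{Relationship to previous work}
Stabilizers of Lefschetz monodromies were related to symplectic mapping class groups by Auroux--Mu\~noz--Presas \cite{AMP}, and the fiber-preserving mapping class groups of elliptic surfaces were studied by Farb--Looijenga \cite{FL}. L\"onne found finite generating sets for the subgroup of $\Br(\pi)$ realized by algebraic families \cite{Lon2}, and for the stabilizer of $(a,b,a,\dots)$ when $n\le6$ \cite{Lon1}. For $n=6$ he exhibited this stabilizer as the kernel of a map from a finite-index subgroup of $B_6$ onto a free group. Theorem~\ref{thm:disk} determines the finiteness properties of this kernel. Compare the kernels that Dimca--Papadima--Suciu obtain from holomorphic maps to curves \cite{DPS}.

The elements of $\cP$ are relatives of the charts of Kamada--Matsumoto--Matumoto--Waki \cite{KMMW} and the skeletons of Degtyarev \cite{Deg}. Assembling them into a contractible complex is modeled on the complex of cycles of Bestvina--Bux--Margalit \cite{BBM}. We use Morse theory in the style of Bestvina--Brady \cite{BB}, together with connectivity arguments of Quillen, Hatcher, Hatcher--Wahl and Hatcher--Vogtmann \cite{Qui,Hat,HW,HV}.

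\para{Organization of the paper}
Section~\ref{sec:pictures} constructs $\cP$. Section~\ref{sec:moves} proves the main connectivity estimate, and Section~\ref{sec:finite} deduces the positive statements above. Section~\ref{sec:infinite} constructs the homology classes and ends with two questions.

\section{A contractible poset of pictures}\label{sec:pictures}

We use two classical facts. First, in every genus, $\Br(\pi)$ is the stabilizer under the Hurwitz action of the monodromy representation when $B=D^2$, and of its conjugacy class when $B=S^2$ (Moishezon and Matsumoto, see \cite[Theorem 2.1]{Jac25}). Second, a nontrivial genus one fibration over $S^2$ has monodromy factorization $(ab)^{6d}$ in suitable coordinates \cite[Theorem 9]{Moi}.

In this section and the next two, $\pi$ has genus one. Let $G=\PSL_2\ZZ$ and let $\phi:\pi_1(B\setminus\Delta)\to G$ be the projectivized monodromy. The loops about points of $\Delta$ have trace $2$, so $\phi$ determines the monodromy and has the same stabilizer. If $\phi$ has abelian image, then all its factors are equal and $\Br(\pi)$ is the full braid group. We exclude this case, so the image of $\phi$ has trivial centralizer. Since $a$ generates $G^{\mathrm{ab}}=\ZZ/6\ZZ$, the number of points of $\Delta$ in a disk with neutral boundary is a multiple of six.

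Let $T\subseteq\HH^2$ be the Bass--Serre tree of $G$. Its \emph{black} vertices are the elliptic points of order three and have valence three. Its \emph{white} vertices are those of order two and have valence two. Edge stabilizers are trivial. The element $a$ translates by two edges along an axis which turns the same way at every black vertex. We partially order the vertices by declaring each black vertex smaller than its white neighbors.

Give $S=B\setminus\Delta$ a complete hyperbolic metric of finite area with cusps at $\Delta$. When $B=D^2$, we make $\partial D^2$ a geodesic boundary if it is neutral, and a further cusp otherwise.

\begin{defn}[\textbf{Pictures}]
A \emph{picture} consists of a finite union $\Lambda_f$ of disjoint simple geodesics in $S$, each closed or running from cusp to cusp, and a $\phi$-equivariant locally constant map $f$ from $\widetilde S\setminus\widetilde\Lambda_f$ to the vertices of $T$. We require that $f$ take different values on the two sides of each lifted geodesic, and that
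\begin{enumerate}
\item[(C)] on each sufficiently small horocycle, $f$ is constant if the monodromy of the cusp has finite order, and otherwise $f$ moves monotonically along the axis of this monodromy.
\end{enumerate}
The \emph{jump} across a geodesic is the distance in $T$ between the values on its two sides. Closed geodesics in $\Lambda_f$ are called \emph{necks}, and components of $S\setminus\Lambda_f$ are called \emph{regions}. The pictures form a poset $\cP$ under the pointwise order.
\end{defn}

If $\partial S\neq\emptyset$, we fix a lift of $\partial S$ and a vertex $o$, and regard $o$ as the value of every picture beyond this lift. Then $\partial S$ also has a jump, and it counts as a neck when the jump is positive. In all cases $\Br(\pi)$ acts on $\cP$. Every neck is neutral, because its monodromy fixes two vertices. Each region is black or white according to its value.

If $f\le f'$, then $\Lambda_f$ and $\Lambda_{f'}$ do not cross. Indeed, at a crossing two distinct values of $f$ would both lie below two distinct values of $f'$, giving a $4$-cycle in $T$. We call a picture $f'$ comparable to $f$ a \emph{move} of $f$. Its \emph{patches} are the components of $S\setminus(\Lambda_f\cup\Lambda_{f'})$ on which $f'\ne f$. They lie in black regions if $f'\ge f$ and in white regions if $f'\le f$. In a spike of a region with value $v$, condition (C) says exactly that $f'$ runs monotonically through some of $v^-,v,v^+$, where $v^\pm$ are the neighbors of $v$ on the axis. Therefore any set of patches may be reset to $f$, and moves in different regions of the same color may be combined freely.

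For a neutral simple closed geodesic $c$, let $\cP^c\subseteq\cP$ consist of the pictures for which $\Lambda_f$ does not cross $c$.

\begin{proposition}\label{prop:contractible}
The posets $\cP$ and $\cP^c$ are contractible.
\end{proposition}

\begin{proof}
\step{1}{Straightening}
Define a \emph{step map} $s$ as we defined a picture, except that $\Lambda_s$ may be any finite graph in the interior of $S$ whose unbounded edges are geodesic rays into cusps. A \emph{half-tree} is a component of the complement of an open edge of $T$. For a half-tree $H$, let $U_H$ be the interior of the closure of $s^{-1}(H)$. Call $s$ \emph{tame} if the frontier of each $U_H$ is a $1$-manifold.

Let $s$ be tame. Up to deck transformations there are only finitely many pairs $(H,e)$ with $e$ an edge in the frontier of $U_H$. So each component of this frontier is a circle, a periodic line, or a line between cusps. Ignore the circles and the lines with parabolic period. By (C) each other line has two distinct ideal endpoints, and we replace it by the geodesic joining them. This replaces $U_H$ by the union $U_H^*$ of the convex hulls of the limit sets of its components.

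Complementary half-trees give complementary sets $U_H^*$, and nested half-trees give nested sets. Thus the frontiers of the $U_H^*$ project to finitely many disjoint simple geodesics, and a point $x$ off these frontiers selects one half-tree for each edge of $T$, consistently with inclusion. Far out in a cusp of $\Delta$ the selected half-trees are those containing a certain vertex. Crossing a geodesic changes finitely many selections, so the same holds for every $x$. Call this vertex $s^*(x)$. The ends of the lines in each cusp keep their order, so (C) holds and $s^*$ is a picture.

If $s$ is a picture then $s^*=s$. Moreover, $s\le s'$ if and only if $U_H\subseteq U'_H$ for every half-tree $H$ containing the white end of its edge. Hence $s\le s'$ implies $s^*\le s'^*$.

Take an equivariant map $\widetilde S\to T$ in general position which behaves as in (C) near the cusps, and which is locally constant near the lifts of $\partial S$ and of $c$. Rounding to the nearest vertex and straightening gives a picture $f_0$, which lies in $\cP^c$ if $c$ is given.

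\step{2}{The contraction}
For $r\ge0$ let $N_r(x)\subseteq T$ be the ball about $f_0(x)$ of radius $r$ if $f_0(x)$ is white, and of radius $r+1$ if it is black. For $f\in\cP$ let $\rho_rf(x)$ be the nearest point to $f(x)$ in $N_r(x)$. On a small horocycle $\rho_rf$ is constant or is the median of three monotone functions, so it satisfies (C). We have $\rho_rf(x)\in H$ if and only if either $N_r(x)\subseteq H$, or $N_r(x)$ meets $H$ and $f(x)\in H$. So at a crossing of $\Lambda_f$ with $\Lambda_{f_0}$, the set $U_H$ never consists of two opposite quadrants. Thus $\rho_rf$ is tame.

Projection to a subtree preserves the order, so $f\mapsto(\rho_rf)^*$ is a map of posets $\cP\to\cP$. The vertices of $N_{r+1}(x)\setminus N_r(x)$ have a color depending only on $r$. Hence consecutive maps are comparable, and so homotopic. The map for $r=0$ is everywhere at least $f_0$, so it is null-homotopic. On a finite subposet the map is the identity for large $r$. Thus $\cP$ is contractible. If neither $\Lambda_f$ nor $\Lambda_{f_0}$ crosses $c$, then no straightened line crosses a lift of $c$, so the same argument applies to $\cP^c$.
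\end{proof}

Let $\cP_0\subseteq\cP$ consist of the pictures without necks, and let $\Br(\pi)_c$ be the stabilizer of $c$.

\begin{lemma}\label{lem:cocompact}
The actions of $\Br(\pi)$ on $\cP_0$ and of $\Br(\pi)_c$ on $\cP_0\cap\cP^c$ have finitely many orbits of simplices, and their stabilizers are of type $F_\infty$.
\end{lemma}

\begin{proof}
The geodesics of the pictures in a simplex $\sigma$ form a system $\Lambda$ of disjoint arcs, to which we add $c$ in the second case. There are finitely many such systems up to $\Mod(B,\Delta)$. By (C) the jumps are bounded by a constant depending only on the monodromies of the cusps.

Fix $\Lambda$, and consider all pairs $(\phi',\sigma)$ with $\phi'$ Hurwitz equivalent to $\phi$ and $\sigma$ such a simplex for $\phi'$ with system $\Lambda$. Each generator of $\pi_1(S)$ moves the value on a fixed lifted region by a bounded distance. Since $G$ acts properly and cocompactly on $T$, there are finitely many pairs up to $G$. Over the disk, an element of $G$ relating two pairs fixes $o$ if $\partial D^2$ is neutral. Otherwise it centralizes the boundary monodromy, which generates a finite-index subgroup of its centralizer. So over the disk there are finitely many pairs up to the boundary twist.

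It follows that there are finitely many orbits. It also follows that, modulo the boundary twist, the stabilizer of $\sigma$ has finite index in the stabilizer of $\Lambda$. Up to finite index and cyclic central extensions, the latter is a product of mapping class groups of planar surfaces. It is therefore of type $F_\infty$.
\end{proof}

\section{Connectivity of posets of moves}\label{sec:moves}

\subsection{Link arguments}
Write $\eta(X)\ge m$ if $X$ is $(m-2)$-connected. Thus $\eta(X)\ge0$ always, and $\eta(X)\ge1$ means that $X$ is nonempty. Joins satisfy $\eta(X*Y)\ge\eta(X)+\eta(Y)$. If $X$ is obtained from $Y$ by successively coning off subspaces $L$, then
\begin{align}
\eta(Y)\ge m\text{ and all }\eta(L)\ge m-1&\implies\eta(X)\ge m,\label{eq:up}\\
\eta(X)\ge m\text{ and all }\eta(L)\ge m&\implies\eta(Y)\ge m.\label{eq:down}
\end{align}
If $Q_i$ are posets with least element $0$, then $\prod Q_i\setminus\{0\}$ is homotopy equivalent to the join of the $Q_i\setminus\{0\}$ \cite[Proposition 1.9]{Qui}.

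We also use the following device \cite[Section 2.1]{HV}. Suppose some nonempty simplices of a complex $X$ are called \emph{bad}, and that the union of two bad faces of a simplex is bad. Let $Y$ consist of the simplices with no bad face. For bad $\sigma$, let $G_\sigma$ consist of the simplices $\tau$ in the link of $\sigma$ such that all bad faces of $\sigma\cup\tau$ lie in $\sigma$. Then, up to homotopy, $X$ is obtained from $Y$ by coning off the spaces $\partial\sigma*G_\sigma$, in order of the number $|\sigma|$ of vertices. These spaces satisfy
\[
\eta(\partial\sigma*G_\sigma)\ge|\sigma|-1+\eta(G_\sigma).
\]

The next lemma is a version of \cite[Proposition 7.2]{HW}.

\begin{lemma}\label{lem:arcs}
Let $\Sigma$ be a compact surface with a finite set of \emph{sources} in $\partial\Sigma$ meeting every component of $\Sigma$, and with $t$ further marked points, the \emph{targets}. Let $\cA$ be the complex whose simplices are isotopy classes of systems of arcs from sources to distinct targets, disjoint except at the sources. Arcs parallel to the boundary are allowed. Then $\eta(\cA)\ge t$.
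\end{lemma}

\begin{proof}
We induct on $t\ge1$. Define $\widehat\cA\supseteq\cA$ by allowing arcs to share a target. It is contractible by Hatcher's surgery argument \cite{Hat}, as follows. Fix an arc $\alpha$. In a finite subcomplex, take the arc $\beta$ whose crossing with $\alpha$ is nearest to the source of $\alpha$. Replace $\beta$ by the arc that follows $\alpha$ to this crossing and then follows $\beta$ to its target. The new arc is disjoint from $\beta$ and from the neighbors of $\beta$, and has fewer crossings with $\alpha$. Iterating deforms the subcomplex into the star of $\alpha$.

Call $\sigma$ bad if each target it hits is hit at least twice. If it hits $j$ targets, then $G_\sigma$ is the complex $\cA$ of the surface cut along $\sigma$, with $t-j$ targets. So $\eta(\partial\sigma*G_\sigma)\ge2j-1+t-j\ge t$, and \eqref{eq:down} applies.
\end{proof}

\subsection{Moves in a single region}
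Let $R$ be a region of a picture $f$. The boundary geodesics of its metric completion which lie in $\Lambda_f$ are its \emph{sides}, and its spikes are its \emph{corners}. If a lift of $R$ has value $v$, the \emph{direction} of a lifted side is the neighbor of $v$ on the way to the value across that side. A patch \emph{touches} a side if it is adjacent to the side and its value is the direction of the side.

Fix a set $\mathcal C$ of neutral curves containing the necks of $f$, and a nonempty set $Z$ of sides of $R$. A patch is \emph{attached} if it touches a side in $Z$. Let $\cK(R,Z)$ be the set of moves $f'\neq f$ whose necks lie in $\mathcal C$ and whose patches all lie in $R$ and are attached. We order it by inclusion of moves, that is, by the order of $\cP$ if $R$ is black and by the opposite order if $R$ is white.

Call $R$ \emph{interior} if all its cusps lie in $\Delta$ and all its boundary geodesics are sides. The non-closed sides of an interior region form cycles. We write $x^+$ for the side following $x$, and $y_x$ for the corner between them. By (C) and the shape of the axis of $a$, the direction advances from $x$ to $x^+$ by one step in the cyclic order at $v$, in the same sense at every corner. The boundary loops of $R$ multiply to $1$, so
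\begin{equation}\label{eq:corners}
\text{the number of corners of $R$ is divisible by the valence of its value.}
\end{equation}
By (C) we also have, for any move,
\begin{equation}\label{eq:untouched}
\text{if neither $x$ nor $x^+$ is touched, then no patch enters the corner $y_x$.}
\end{equation}

We now define a number $\iota(R,Z)$. If $R$ is white, call a corner \emph{free} if neither of its sides is in $Z$, and put $\iota(R,Z)=\lceil k/2\rceil$, where $k$ is the number of free corners. If $R$ is black, a \emph{block} is a set of non-closed sides outside $Z$ which consists of three consecutive sides or of a whole cycle. We let $\iota(R,Z)$ be the largest number of disjoint blocks.

\begin{proposition}\label{prop:moves}
If $R$ is interior, then $\eta(\cK(R,Z))\ge\iota(R,Z)$ for every choice of $\mathcal C$.
\end{proposition}

\begin{proof}
Write $\iota=\iota(R,Z)$. Compactify the completion of $R$ by adding its corners. Choose a source on each side in $Z$, and take as targets the corners $y_x$ with $x\notin Z$. Let $\cA$ be the complex of Lemma~\ref{lem:arcs}. Call an arc from the side $z$ to $y_x$ \emph{good} if the corresponding lifts of $z$ and $x$ have the same direction. Let $\cE\subseteq\cA$ be the full subcomplex on the good arcs. We first show that $\eta(\cE)\ge\iota$, and then compare $\cE$ with $\cK(R,Z)$.

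\step{1}{Black regions}
Choose $\iota$ disjoint blocks. For a block $\{x,x^+,x^{++}\}$, collapse the boundary segment from $y_x$ to $y_{x^{++}}$ to a point. For a whole cycle, collapse the cycle. All three directions occur along a block, so each arc from a source to one of these $\iota$ points is the image of a good arc. Choose one such good arc and call it \emph{preferred}.

Call a simplex $\sigma$ of $\cE$ bad if each of its arcs either is not preferred or shares its block with another arc of $\sigma$. The simplices with no bad face form the complex of Lemma~\ref{lem:arcs} for the collapsed surface, so they have $\eta\ge\iota$. For bad $\sigma$, the complex $G_\sigma$ is of the same kind for the surface cut along $\sigma$, and at least $\iota-|\sigma|$ blocks remain. So $\eta(\partial\sigma*G_\sigma)\ge\iota-1$, and \eqref{eq:up} gives $\eta(\cE)\ge\iota$.

\step{2}{White regions}
Now there are only two directions. So if an arc to a free corner $y_x$ is not good, it becomes good when we slide its end along $x^+$ to $y_{x^+}$. Define a \emph{conflict} to be
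\begin{enumerate}
\item[(i)] a single arc which is not good and whose target is not free, or
\item[(ii)] an arc to a free corner $y_x$ which is not good, together with a good arc to $y_{x^+}$.
\end{enumerate}
Distinct conflicts in a simplex of $\cA$ are disjoint. Let $\cE'\subseteq\cA$ consist of the simplices without conflicts. Sliding is a simplicial retraction $\cE'\to\cE$, so it suffices to bound $\eta(\cE')$.

For a possibly empty simplex $\rho$ of $\cA$, let $k_\rho$ be the number of free corners it misses, and let $\cE'_\rho$ consist of the simplices in its link which themselves contain no conflict. We claim that $\eta(\cE'_\rho)\ge\lceil k_\rho/2\rceil$, by downward induction on $|\rho|$. The link of $\rho$ has $\eta\ge k_\rho$ by Lemma~\ref{lem:arcs}. Call a simplex $\sigma$ of the link bad if it is a union of conflicts, say $i$ of type (i) and $j$ of type (ii). Then $G_\sigma=\cE'_{\rho\cup\sigma}$, and $\sigma$ hits at most $2j$ free corners. Hence
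\[
\eta(\partial\sigma*G_\sigma)\ge(i+2j-1)+\lceil k_\rho/2\rceil-j\ge\lceil k_\rho/2\rceil .
\]
The claim follows from \eqref{eq:down}. Taking $\rho=\emptyset$ gives $\eta(\cE)\ge\iota$.

\step{3}{From arcs to moves}
Let $\sigma$ be a simplex of $\cE$. For each lifted source side used by $\sigma$, take the convex hull of that side and of the lifted sides $x$ whose corners $y_x$ are joined to it. Change the value of $f$ on this hull to the common direction of these sides. The arcs are disjoint and no side $x$ is used twice, so the hulls have disjoint interiors. Each projects to a disk, or to an annulus around a closed source side, and all its new boundary geodesics run between cusps. We obtain a move $f_\sigma$ with no new necks. Thus $\sigma\mapsto f_\sigma$ is a map of posets from $\cE$ to $\cK=\cK(R,Z)$.

Let $f'\in\cK$, and let $t$ be the number of non-closed sides outside $Z$ which it touches. Lifts of patches are convex. So $f_\sigma$ is contained in $f'$ if and only if each arc of $\sigma$, drawn as a geodesic, lies in a patch touching its two sides $z$ and $x$. Conversely, any arc in a patch from a touched side $z\in Z$ to the corner $y_x$ of a touched side $x\notin Z$ is good. Hence these simplices $\sigma$ form the complex of Lemma~\ref{lem:arcs} for the disjoint union of the patches. Call it $\cE_{f'}$. Then $\eta(\cE_{f'})\ge t$.

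Let $R'$ range over the regions of $f'$ which make up the rest of $R$. Let $Z'$ consist of the sides of $R'$ that lie in $Z$ or in the interior of $R$. Each $R'$ is interior and has smaller area than $R$, and $Z'\ne\emptyset$. An element of $\cK$ above $f'$ is a choice of attached moves in the regions $R'$, not all trivial. So $\cK_{>f'}$ is homotopy equivalent to the join of the posets $\cK(R',Z')$. By \eqref{eq:untouched}, a free corner or block with no touched side remains one in some $R'$. Thus $\sum\iota(R',Z')\ge\iota-t$. Areas of regions are integer multiples of the area of an ideal triangle, so induction on area gives $\eta(\cK_{>f'})\ge\iota-t$.

Finally, order the disjoint union of $\cK$ and the face poset of $\cE$ by putting $\sigma<f'$ when $\sigma\in\cE_{f'}$. This poset deformation retracts to $\cK$. It is built from $\cE$ by adding the elements $f'\in\cK$ from the top down, and each addition cones off $\cE_{f'}*\cK_{>f'}$, which has $\eta\ge\iota$. Now \eqref{eq:up} completes the proof.
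\end{proof}

\section{Proof of the finiteness statements}\label{sec:finite}

List the neutral simple closed geodesics as $c_1,c_2,\dots$, starting with $\partial S$ if it is nonempty. Let $\cP_j$ consist of the pictures whose necks lie in $\mathcal C=\{c_1,\dots,c_j\}$. We study the passage from $\cP_{j-1}$ to $\cP_j$. Put $c=c_j$, and let $f\in\cP_j\setminus\cP_{j-1}$.

The \emph{depth} $\delta_f(x)$ of $x\in S$ is the least sum of jumps along a path from $c$ to $x$, not counting the jump across $c$ itself. A region adjacent to $c$ is a \emph{root}, and for a root $R$ we put $Z_R=\{c\}$. For any other region, $Z_R$ is the nonempty set of sides across which the depth drops by the full jump. The \emph{height} of $f$ is the pair
\[
\Bigl(\text{jump of $f$ across $c$},\ \int_S\delta_f\Bigr),
\]
ordered lexicographically. Heights are well ordered, since areas of regions are multiples of a fixed number. Well-order $\cP_j\setminus\cP_{j-1}$ compatibly with height, and let $\cP_{j-1}$ precede it. The \emph{descending link} $L_f$ consists of the earlier pictures comparable to $f$.

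\begin{lemma}\label{lem:link}
$L_f$ is homotopy equivalent to the join of the posets $\cK(R,Z_R)$ over all regions $R$ of $f$.
\end{lemma}

\begin{proof}
Let $f'\ne f$ be a move in $\cP_j$, and let $\chi$ be the indicator function of its patches.

\step{1}{If every patch is attached, then $f'$ precedes $f$}
A patch in a root decreases the jump across $c$. If there is none, we show that $\delta_{f'}\le\delta_f-\chi$ by induction on $\delta_f$. Let $z\in Z_R$, and let $R^-$ be the region across $z$. The part of $R^-$ next to $z$ either keeps its value and does not get deeper, or changes its value by one edge and loses at least one unit of depth. So the part of $R$ next to $z$ has new depth at most $\delta_f(R)$ if it is unchanged, and at most $\delta_f(R)-1$ if it is a patch touching $z$. Every patch in $R$ touches such a side. Every unchanged part of $R$ borders a patch or is all of $R$. This proves the inequality.

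\step{2}{If no patch is attached, then $f$ precedes $f'$}
A patch adjacent to $c$ now increases the jump across $c$. If there is none, we show that $\delta_{f'}\ge\delta_f+\chi$. It suffices to check that $\delta_f+\chi$ changes across each geodesic by at most the jump of $f'$. This is clear inside a region of $f$. Across a geodesic of $\Lambda_f\setminus c$ with jump $J$, the depth $\delta_f$ changes by at most $J$, and the change has the parity of $J$ because $T$ is bipartite. If the change is at most $J-2$, the bound follows because values move by at most one edge. If it is $J$, the geodesic lies in $Z_R$ for the deeper region $R$. A patch next to it in $R$ then increases the jump by one, and a patch on the other side decreases it by at most one. So the bound holds again.

\smallskip
Now $L_f$ is the join of its part above $f$ and its part below $f$. By the two steps, resetting the unattached patches is a map of each part to itself. It preserves order and is comparable to the identity, so it is a deformation retraction. Its image consists of all nontrivial choices of attached moves in the regions of one color. This image is homotopy equivalent to the join of the corresponding $\cK(R,Z_R)$.
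\end{proof}

\begin{lemma}\label{lem:count}
Let $D\subseteq B$ be a disk bounded by $c$ and containing $m$ points of $\Delta$. Then the sum of $\eta(\cK(R,Z_R))$ over the regions $R\subseteq D$ is greater than $m/4$, and is at least $3$.
\end{lemma}

\begin{proof}
The regions in $D$ are interior, and the jumps at each point of $\Delta$ add up to two. So each component of the closure of $\Lambda_f$ in $D$ is a neck, a Jordan curve through points of $\Delta$ with all jumps one, or a \emph{slit}, meaning a single arc with jump two. The set $Z_R$ consists of the sides on the boundary curve of $R$ that separates it from $c$. Each point of $\Delta\cap D$ is either an end of a slit in a black region, or a corner of exactly one white region.

We apply Proposition~\ref{prop:moves} and distribute the resulting bound. A cycle of $N$ sides outside $Z_R$ in a black region $R$ supplies $\max(1,\lfloor N/3\rfloor)$ blocks. Thus a slit in a black region supplies $1$ for its two points. Let $Q$ be a white region with $N_0$ corners on the curve $Z_Q$ and $N_1$ other corners, where $N_0+N_1>0$. We credit it with
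\[
u(Q)=\eta(\cK(Q,Z_Q))+\max(1,\lfloor N_0/3\rfloor).
\]
The second term comes from the black region across $Z_Q$ and is omitted if $N_0=0$. The first term is at least $\lceil N_1/2\rceil$. It is also at least $1$ if $N_0\ge3$, because $\cK(Q,Z_Q)$ then contains the nonempty poset $\cK(Q,\{z\})$ for any $z\in Z_Q$.

We claim that $u(Q)>(N_0+N_1)/4$. This is clear if $N_0\le3$. If $N_0\ge4$, it follows from
\[
\lfloor N_0/3\rfloor\ge(N_0-1)/4\qquad\text{and}\qquad\max(1,\lceil N_1/2\rceil)\ge(N_1+2)/4.
\]
Summing proves the first assertion. Since $6$ divides $m$, it also proves the second unless $m=6$.

Let $m=6$. By \eqref{eq:corners}, $N_0+N_1$ is even. If it is $2$ or $4$, the claim gives $u(Q)\ge(N_0+N_1)/2$. So we are done unless one white region $Q$ has all six corners. In that case either $Q$ is the root, or the root is black with exactly $N_0$ corners. By \eqref{eq:corners}, $(N_0,N_1)$ is $(0,6)$, $(3,3)$ or $(6,0)$. Then $u(Q)$ is at least $3$, $2+1$ or $1+2$ respectively.
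\end{proof}

\begin{proof}[Proof of the positive statements in Theorems~\ref{thm:sphere}, \ref{thm:rational} and~\ref{thm:disk}]
The contractible poset $\cP$ is obtained from $\cP_0$ by coning off descending links. If they all have $\eta\ge N$, then $\cP_0$ is $(N-2)$-connected by \eqref{eq:down}. A group acting on an $(N-2)$-connected complex with finitely many orbits of cells and stabilizers of type $F_\infty$ is of type $F_{N-1}$ \cite[Propositions 1.1 and 3.1]{Bro}. By Lemma~\ref{lem:cocompact} this applies to $\Br(\pi)$.

Over $S^2$ each $c$ bounds two disks, which together contain $12d$ points. By Lemmas~\ref{lem:link} and~\ref{lem:count} we may take $N=3d+1$, and also $N=6$. Over $D^2$ each $c$ bounds one disk, and we may take $N=3$. If there is no neutral curve, then $\cP_0=\cP$ and $N$ is arbitrary.
\end{proof}

\section{Infinite-dimensional homology}\label{sec:infinite}

We need an observation of Auroux \cite[Lemma 6]{Aur}.

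\begin{lemma}\label{lem:conj}
If the product $g_1\cdots g_m$ commutes with each $g_i$, then $(g_1,\dots,g_m)$ is carried by a braid to its conjugate by any element of $\langle g_1,\dots,g_m\rangle$.
\end{lemma}

\begin{proof}
There are two ways to bring $g_1$ to the last position by Hurwitz moves. One conjugates $g_1$ by $g_2\cdots g_m$, and so gives the cyclic shift of the tuple. The other gives the conjugate of this shift by $g_1$. Shifts preserve the hypothesis, so we obtain the conjugate by each $g_i$.
\end{proof}

\subsection{The top degree}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Put $u=\tau_1\cdots\tau_{2g}$. Then $u^{2g+1}$ is the hyperelliptic involution, which commutes with every $\tau_i$. Divide the factorization into \emph{groups} of $2g$ factors, and call the first $2g+1$ groups the \emph{head}. For $k\ge0$ let $\phi_k$ be obtained by conjugating the head by $\tau_1^k$. These factorizations lie in one Hurwitz orbit by Lemma~\ref{lem:conj}. They are pairwise nonconjugate, since the second vanishing cycles of the first and last groups have intersection number $k$.

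Consider the curves in $S^2\setminus\Delta$ that surround an initial segment of a group, an initial sequence of groups in the head, or an initial sequence of the remaining groups. The essential ones form a pants decomposition. Let $A\cong\ZZ^{n-3}$ be generated by their Dehn twists. Each twist conjugates the enclosed factors by their product. For an initial segment $\tau_1,\dots,\tau_j$, the power $(\tau_1\cdots\tau_j)^{j+1}$ commutes with the enclosed factors. For the other curves the product has finite order. So the $A$-orbit of each class $[\phi_k]$ is finite.

Let $C\subseteq\mathcal M_{0,n}$ be the locus of real configurations in the standard cyclic order. It is a properly embedded cell of real dimension and codimension $n-3$. Near the stable curve given by our pants decomposition there are cross-ratio coordinates $z_1,\dots,z_{n-3}$, one for each pants curve. In them $\mathcal M_{0,n}$ is the locus where all $z_i\ne0$, and $C$ is the locus where all $z_i>0$. A small torus $|z_1|=\dots=|z_{n-3}|=r$ has fundamental group $A$ and meets $C$ once, transversally.

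Pass to the cover of $\mathcal M_{0,n}$ whose fiber over this intersection point is the Hurwitz orbit. It has finitely many components, each a classifying space for $\PBr(\pi)$. The lifts of the torus through the points $[\phi_k]$ are compact, and each contains only finitely many of these points. So infinitely many of these lifts are distinct. The lift of $C$ through $[\phi_k]$ meets the lifted torus through $[\phi_k]$ once and misses the others. Hence the distinct tori are linearly independent in rational homology.
\end{proof}

Taking $g=1$ completes the proof of Theorem~\ref{thm:sphere}.

\subsection{Six singular fibers and positive residues}\label{subsec:six}

Let $D$ be a disk with six marked points, carrying the representation $\psi=(a,b,a,b,a,b)$ into $G$. Its boundary is neutral. Let $\cT_D$ be the Teichm\"uller space of the sphere $D/\partial D$, with a seventh marked point $\infty$ at the collapsed boundary.

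Suppose $p,q$ are polynomials of degrees at most $2$ and $3$, and that $p^3-q^2$ has six distinct roots. Then $y^2=w^3-3p(x)w+2q(x)$ defines a fibration over the $x$-line with six nodal fibers. Its multivalued period map to $\HH^2$ extends over $x=\infty$, and has modular invariant $J=p^3/(p^3-q^2)$. When $q=x^3-1$ and $p$ is small, each of three cuspidal fibers splits into a pair with monodromy $(a,b)$. So the projective monodromy is then $\psi$, for a suitable marking.

Every point of $\cT_D$ comes from such a pair, by the following classical construction. The reduction of $\psi$ modulo $2$ defines a connected triple cover $E\to\mathbb P^1$, simply branched at six points, so $E$ has genus one. The pullback of $\mathcal O(1)$ has three independent sections, which embed $E$ as a plane cubic, and the sections of trace zero form a line. A generator $w$ of this line satisfies an equation $w^3-3pw+2q=0$. This determines $(p,q)$ up to affine changes of $x$ and the scaling $(p,q)\mapsto(\lambda^2p,\lambda^3q)$, and $(p,q)$ varies holomorphically.

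The projective monodromy of $(p,q)$ is locally constant on $\cT_D$, so it is everywhere conjugate to $\psi$. As $G$ has trivial center, exactly one branch of the period map is $\psi$-equivariant. Its value at $\infty$ defines a continuous map
\[
h:\cT_D\to\HH^2 .
\]
The construction is natural: a braid that conjugates $\psi$ by $\theta\in G$ preserves $(p,q)$ and translates $h$ by $\theta$.

\begin{defn}[\textbf{The positive residue locus}]
Let $W\subseteq\cT_D$ be the locus where, after scaling, $q$ is monic with three distinct roots $t_j$ and
\[
\frac pq=\sum_{j=1}^3\frac{\e_j}{x-t_j},\qquad\e_j>0,\qquad\e_1+\e_2+\e_3<1.
\]
\end{defn}

An affine change of $x$, followed by the scaling that keeps $q$ monic, preserves the residues $\e_j$ up to a common cube root of unity. So $W$ is well defined.

\begin{lemma}\label{lem:W}
$W$ is a closed subset and a submanifold of real codimension three. It is a disjoint union of open and closed subsets $W_v$, indexed naturally by the black vertices of $T$. For each black vertex $v$ there are a subgroup $A_v\cong\ZZ^3$ of $B_6$ fixing $\psi$, and an $A_v$-equivariant map $\R^3\to\cT_D$ transverse to $W$, such that the preimage of $W$ consists of three orbits, all mapping to $W_v$.
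\end{lemma}

\begin{proof}
Near a point of $W$, the residues and the roots $t_j$ modulo affine maps are local coordinates, and $W$ is given by the three equations $\arg\e_j=0$. On $W$ the leading coefficient of $p$ is $\sum\e_j\in(0,1)$, so $J(h)<0$.

Take a sequence in $W$ converging in $\cT_D$. The limit has $J(h)\le0$, so its $q$ still has degree three, and we may assume the normalized pairs converge. The residues lie in $(0,1)$, so a subsequence of them converges and the partial fraction expansion persists in the limit. The limiting $p$ and $q$ are coprime, since $p^3-q^2$ has simple roots. So the limiting $t_j$ are distinct and the limiting residues are nonzero. Their sum is not $1$, since $p^3-q^2$ has degree six. Thus $W$ is closed.

Each component of $\{J<0\}\subseteq\HH^2$ is an open ray from a black vertex to a cusp. Let $W_v$ be the part of $W$ that $h$ maps to the rays from $v$.

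Now fix $q=x^3-1$, and let the residues range over a small torus $|\e_1|=|\e_2|=|\e_3|=r$. Near $t_j$ the roots of $p^3-q^2$ satisfy $(x-t_j)^2\approx q'(t_j)\e_j^3$. So the fundamental group of the torus maps onto $\langle\sigma_1^3,\sigma_3^3,\sigma_5^3\rangle$, where the $\sigma_i$ are the standard half-twists, and this group fixes $\psi$. On the universal cover of the torus, $h$ stays near one black vertex. The torus meets $W$ transversally at the three points where all $\e_j$ equal $r$ times the same cube root of unity. This proves the last assertion for one vertex. By Lemma~\ref{lem:conj} every $\theta\in G$ is realized by a braid, and translating by these braids proves it for all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disk}(3)]
The group $\Br(\pi)$ acts on the contractible manifold $\cT_D$ and preserves each $W_v$. So $W_v$ has a dual class in $H^3(\Br(\pi);\FF_2)$. By Lemma~\ref{lem:W} its value on the fundamental class of $A_{v'}$ is $1$ if $v'=v$, and $0$ otherwise. Hence these fundamental classes are linearly independent.
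\end{proof}

\subsection{The rational elliptic surface}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Put $\Gamma=\Br(\pi)$. Type $F_5$ was proved in Section~\ref{sec:finite}. All homology below has coefficients in $\FF_2$. Let $c$ be the curve surrounding the first six factors of $(ab)^6$. It bounds two disks $D_+$ and $D_-$, each carrying $\psi$.

\step{1}{The stabilizer of $c$}
The group $\Gamma_c$ acts on $\cT_{D_+}\times\cT_{D_-}$, possibly exchanging the factors. Place the basepoint on $c$. Since $c$ is neutral, an element of $\Gamma_c$ conjugates $\phi$ by a well-defined $\theta\in G$, and it translates the values of both maps $h$ by this same $\theta$. Hence, for each even $\ell\ge0$, the group $\Gamma_c$ preserves
\[
\bigcup_{\operatorname{dist}(v,v')=\ell}W_v\times W_{v'}.
\]
This is a union of components of $W\times W$, so it has a dual class $\xi_\ell\in H^6(\Gamma_c)$. The group $A_v\times A_{v'}$ maps to $\Gamma_c$. By Lemma~\ref{lem:W}, the value of $\xi_\ell$ on its fundamental class is $9\equiv1$ if $\operatorname{dist}(v,v')=\ell$, and $0$ otherwise. So $H_6(\Gamma_c)$ is infinite-dimensional.

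\step{2}{Passing to $\Gamma$}
Every neutral geodesic has six critical values on each side, so any two of them cross. A simplex of $\cP$ outside $\cP_0$ therefore involves exactly one neck $c'$, and lies in $\cP^{c'}$ for this curve only. So the relative chain complex of $(\cP,\cP_0)$ is the direct sum of those of the pairs $(\cP^{c'},\cP^{c'}\cap\cP_0)$. By Shapiro's lemma,
\[
H_6^{\Gamma_c}(\cP^c,\cP^c\cap\cP_0)\quad\text{is a direct summand of}\quad H_6^\Gamma(\cP,\cP_0).
\]
By Proposition~\ref{prop:contractible}, $H_*^{\Gamma_c}(\cP^c)=H_*(\Gamma_c)$ and $H_*^\Gamma(\cP)=H_*(\Gamma)$. By Lemma~\ref{lem:cocompact}, both $H_*^{\Gamma_c}(\cP^c\cap\cP_0)$ and $H_*^\Gamma(\cP_0)$ are finite-dimensional in each degree. Step 1 and the long exact sequence of the first pair show that the summand is infinite-dimensional. The long exact sequence of the second pair then shows that $H_6(\Gamma)$ is infinite-dimensional.
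\end{proof}

For $d\ge2$ neutral curves can be disjoint, and the splitting in Step 2 is no longer available. Two questions remain.

\begin{question}
For $d\ge2$, what is the largest $m$ such that $\Br(\pi)$ is of type $F_m$? By Theorem~\ref{thm:sphere} it satisfies $3d\le m\le12d-4$.
\end{question}

\begin{question}
Does the converse of Theorem~\ref{thm:disk}(2) hold?
\end{question}

\end{document}
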